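\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\maps}{\colon}
\newcommand{\define}[1]{{\bf\boldmath #1}}
\newcommand{\rl}{\rightleftharpoons}

\title{The Behaviors of Open Balanced Reaction Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Black-boxing sends an open reaction network to the semialgebraic relation between its boundary concentrations and flows in steady state. We determine which relations arise. For arbitrary networks, all of them do. We then consider networks with a complex balanced or detailed balanced equilibrium, and prove a synthesis theorem. When no linear combination of the boundary flows is conserved, a smooth function from concentrations to flows is the behavior of a detailed balanced network if and only if it is semialgebraic, obeys a uniform version of the Second Law, and has a symmetric positive definite derivative at equilibrium. Bimolecular reactions suffice. Dropping the symmetry gives exactly the complex balanced behaviors. For networks without conservation laws we also characterize the multivalued behaviors. When there are conservation laws, we show that the analogous conditions suffice up to arbitrarily small error on compact sets, but not exactly, and we give a normal form that describes the detailed balanced behaviors exactly.
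\end{abstract}

\section{Introduction}

An open reaction network exchanges certain `boundary' species with its environment. Its `behavior' is the set of boundary concentrations and flows that can occur in a steady state. The black-boxing theorem of Baez and Pollard \cite{BP}, which is the final theorem of Pollard's thesis \cite{Pollard}, says that this behavior is a semialgebraic relation and depends functorially on the network. The functor has since been reconstructed and placed in wider settings \cite{Baez,FS}. These results do not tell us which relations are behaviors. For electrical circuits this is the classical problem of network synthesis \cite{Brune}, and here we take up its chemical counterpart.

If the network may be arbitrary the answer is simple: black-boxing is a full functor. The question has more content for networks that respect thermodynamics. The thesis \cite{Pollard} closes by suggesting that there is a category of open complex balanced networks whose black-boxing is governed by a variational principle, as it is for detailed balanced Markov processes \cite{BFP}. We construct this category and its detailed balanced subcategory. Three constraints on their behaviors are well known \cite{HJ,Onsager,PE}. The flows obey the conservation laws. The entropy production is positive away from equilibrium. Finally, the linear response at equilibrium is positive definite, and under detailed balance it is symmetric. We ask whether these are the only constraints.

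We find that the Second Law holds in a stronger, `uniform' sense, which restricts the direction of the flow as concentrations tend to $0$ or $\infty$. Once this is taken into account, and in the absence of conservation laws, there are no further constraints on smooth semialgebraic behaviors. Each candidate is realized exactly, for all positive concentrations, by a finite mass-action network with no hidden source of free energy. This is part of our main result, Theorem \ref{thm:main}, which also treats behaviors with many branches. In particular Onsager's symmetry at the single point of equilibrium is all that separates detailed balanced behaviors from complex balanced ones, and nothing like the principle of minimum dissipation survives beyond first order.

The closest earlier work that we know is the following. Avanzini, Freitas and Esposito \cite{AFE} describe a detailed balanced module by its `current-concentration characteristic' and compute with these; we characterize the functions that can occur. Hemery and Fages \cite{HF} show that mass-action networks can hold a species at any algebraic function of their inputs, but their networks are irreversible and the flows are not prescribed. Franco and Vel\'azquez \cite{FV} obtain networks without detailed balance by freezing extra species in detailed balanced ones; we allow no such extra reservoirs. Recent papers treat the real numbers computed by reversible networks \cite{BLP} and approximation by the steady states of other thermodynamic networks \cite{LB}. Our elimination of internal species is a nonlinear star--mesh transformation, related to the reductions in \cite{SWF,SRJ} and the emergent cycles of \cite{PE}. The cones in the uniform Second Law are of the kind used in Craciun's toric differential inclusions \cite{Craciun}.

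The plan of the paper is as follows. In Section \ref{sec:black} we recall black-boxing and show that it is full. In Section \ref{sec:bal} we introduce open balanced networks, and in Section \ref{sec:second} we prove the constraints on their behaviors. In Section \ref{sec:normal} we put the detailed balanced behaviors in a normal form. In Section \ref{sec:compute} we show that this normal form can compute every positive smooth semialgebraic function. In Section \ref{sec:synth} we prove the synthesis theorem, and in Section \ref{sec:cons} we examine what changes when there are conservation laws.

\section{Black-boxing open reaction networks}\label{sec:black}

We write $\R_+=(0,\infty)$, $\one=(1,\dots,1)$ and $c^a=\prod_\sigma c_\sigma^{a_\sigma}$, and we denote standard basis vectors by $e_\sigma$. A \define{reaction network with rates} $(S,T,s,t,r)$ has a finite set $S$ of species and a finite set $T$ of transitions. Each transition $\tau$ has a source and a target complex $s(\tau),t(\tau)\in\N^S$ and a rate constant $r(\tau)>0$. The mass-action vector field is
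\[ v(c)=\sum_{\tau\in T} r(\tau)\,c^{s(\tau)}\,(t(\tau)-s(\tau)). \]
The network is \define{open} if it is equipped with a cospan $X\xrightarrow{i}S\xleftarrow{o}Y$ of finite sets. Its \define{black-boxing} is the set of all $(i^*c,I,o^*c,O)$ with $c\in\R^S$, $I\in\R^X$, $O\in\R^Y$ and
\[ v(c)+i_*I-o_*O=0. \]
By \cite{BP,Pollard} this defines a symmetric monoidal functor $\blacksquare\maps\mathtt{RxNet}\to\mathtt{SemiAlgRel}$. We write $\blacksquare_+$ for the variant in which $c$ must lie in $\R_+^S$. The same proof shows that $\blacksquare_+$ preserves composition, since a glued concentration vector is positive exactly when its two pieces are.

\subsection{Some real algebraic geometry}

A function on an open semialgebraic set is \define{Nash} if it is smooth and its graph is semialgebraic. We use the following results, all of which can be found in \cite{BCR}.

\begin{itemize}
\item[(R1)] Every semialgebraic set is a projection of the zero set of a polynomial. If the set is compact, the zero set can be taken compact. (For the latter, write the set as a finite union of sets $\{p_1\ge0,\dots,p_k\ge0\}$ as in \S2.7, and put $p_j=w_j^2$.)
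\item[(R2)] A semialgebraic function on a subset of $\R^N$ that is bounded on bounded sets is bounded by a polynomial (\S2.6).
\item[(R3)] (Positivstellensatz, \S4.4.) Let $Z\subseteq\R_+^N$ be the set of positive solutions of a polynomial system, and let the polynomial $P$ be positive on $Z$. Then $\beta P=M_0^2+\alpha$ on $Z$, where $M_0$ is a monomial and $\alpha,\beta$ are finite sums $\sum_k M_kp_k^2$ with $M_k$ monomials and $p_k$ polynomials.
\item[(R4)] (Mostowski, \S2.7.) Let $\RR$ be the smallest ring of functions on $\R^N$ that contains the polynomials, and contains $1/h$ and $\sqrt h$ whenever it contains an everywhere positive $h$. Given two disjoint closed semialgebraic sets, some element of $\RR$ is positive on the first and negative on the second.
\item[(R5)] (Artin--Mazur, \S8.4.) For every Nash function $f$ on $\R^n$ there are a Nash map $\bar y\maps\R^n\to\R^m$, a polynomial map $P\maps\R^{n+m}\to\R^k$ and a polynomial $g$ such that $f(\xi)=g(\xi,\bar y(\xi))$, and such that $P$ vanishes and $\partial P/\partial y$ is injective along the graph of $\bar y$.
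\end{itemize}

We transfer these between $\R^N$ and $\R_+^N$ by the Nash diffeomorphism $\omega(x)=x-1/x$, applied in each coordinate. We also use Hadamard's lemma: a Nash function $u(\xi,y)$ with $u(0,y)=0$ can be written $\sum_i\xi_iu_i$ with $u_i$ Nash. Indeed we may take
\[ u_i=\big(u(\xi_1,\dots,\xi_i,0,\dots,0,y)-u(\xi_1,\dots,\xi_{i-1},0,\dots,0,y)\big)/\xi_i . \]

\subsection{Black-boxing is full}

\begin{thm}\label{thm:full}
Every semialgebraic subset of $\R^X\oplus\R^X\oplus\R^Y\oplus\R^Y$ is the black-boxing of an open reaction network. If all the concentrations in the subset are positive, it is also $\blacksquare_+$ of an open reaction network.
\end{thm}

\begin{proof}
As in \cite{HT}, for $\kappa>0$ the transition $y\to y+e_\sigma$ produces a term $\kappa c^y$ in $v_\sigma$, and $y+e_\sigma\to y$ produces a term $-\kappa c_\sigma c^y$. By (R1) our set is the projection of $\{P(c_X,I,c_Y,O,w)=0\}$ for a polynomial $P$. Take $X+Y$ as boundary species, and add internal species $U_b$ for $b\in X+Y$, together with $w_k$ and $E$. Put
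\[ v_b=-U_b \ \ (b\in X),\qquad v_b=U_b\ \ (b\in Y),\qquad v_E=P(c_X,U_X,c_Y,U_Y,w), \]
and let the other components vanish. The steady states give the required relation. To remove negative coefficients, add a species $N$ with $v_N=1+N$ and replace each term $-\kappa c^y$ by $\kappa Nc^y$. For $\blacksquare_+$ we instead substitute $U_b=c_b(U_b'-U_b'')$ and $w_k=w_k'-w_k''$, and multiply $v_E$ by $E$.
\end{proof}

From now on all concentrations are positive.

\section{Open balanced reaction networks}\label{sec:bal}

\begin{defn}
Given $q\in\R_+^S$, the \define{flux} of a transition $\tau$ is $r(\tau)q^{s(\tau)}$. The network is \define{complex balanced} at $q$ if the total flux into each complex equals the total flux out of it. It is \define{detailed balanced} at $q$ if for all complexes $y,y'$ the total flux from $y$ to $y'$ equals that from $y'$ to $y$. It is \define{bimolecular} if every complex contains at most two molecules.
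\end{defn}

Suppose we glue two balanced networks along species that have the same value of $q$. No flux changes, and complexes can only merge, so both kinds of balance are preserved. Thus Fong's decorated cospan construction \cite{Fong}, applied to finite sets labelled by positive numbers, gives symmetric monoidal categories of open complex balanced networks and of open detailed balanced networks. Forgetting $q$ and applying $\blacksquare_+$ black-boxes both. We wish to describe the images of these functors.

Let $B=i(X)\cup o(Y)$ be the set of boundary species, and regard $\R^B$ as a subspace of $\R^S$. Put $F=-v$.

\begin{defn}
The \define{behavior} of an open network is
\[ R=\{(x,J)\in\R_+^B\times\R^B : \ c|_B=x \text{ and } F(c)=J \text{ for some } c\in\R_+^S\}. \]
If $R$ is the graph of a function, we call that function the \define{characteristic} of the network.
\end{defn}

The black-boxing consists of all $(i^*x,I,o^*x,O)$ with $(x,i_*I-o_*O)\in R$, so it is enough to describe the possible $R$. Replacing each rate constant by its flux has the effect of replacing $x$ by $x/q$ in $R$. We therefore take $q=\one$ throughout.

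Let $W\subseteq\R^S$ be the span of the vectors $t(\tau)-s(\tau)$. The network has \define{no conservation laws} if $W=\R^S$. Every flow $J$ lies in the \define{flow space} $L=W\cap\R^B$, which is a rational subspace. We call
\[ \EE=\{x\in\R_+^B:\ x^a=1\text{ for all }a\in L\} \]
the \define{equilibrium set}. If $L=\R^B$ then $\EE=\{\one\}$.

For $a\in\Q^S$ put
\[ V_a(c)=(c^a-1)\,a . \]
A pair of transitions $y\rl y'$ with equal rate constants $\kappa$ contributes $\kappa c^{y'}V_{y-y'}$ to $F$. We may think of it as a resistor with conductance $\kappa c^{y'}$, and it is useful to allow more general conductances.

\begin{defn}
A \define{posynomial} is a nonempty finite sum $\sum_b\kappa_bc^b$ with $\kappa_b>0$ and $b\in\Q^S$. We write $\PP$ for the set of quotients of posynomials. A \define{conductance field} is a finite sum $F=\sum_{a\in A}G_aV_a$ with $G_a\in\PP$. The elements of $A\subset\Q^S$ are its \define{directions}. We let $W$ be their span, and define $R$, $L$ and $\EE$ as for a network.
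\end{defn}

The set $\PP$ is closed under sums, products, quotients and substitution. Since $V_{-a}=c^{-a}V_a$ and $V_{Na}=N(1+c^a+\dots+c^{(N-1)a})V_a$, we have
\begin{equation}\label{eq:rescale}
V_{\lambda a}\in\PP\cdot V_a\qquad\text{for all nonzero }\lambda\in\Q .
\end{equation}

\section{Second Laws for open balanced networks}\label{sec:second}

\subsection{Eliminating internal species}

\begin{lem}\label{lem:elim}
Let $F$ be a conductance field. The internal concentrations can be split into two groups $\eta$ and $z$, and each $z_j$ rescaled by a monomial in $(x,\eta)$, so that the following holds. The internal components of $F$ vanish if and only if $z=\Phi(x,\eta,z)$, and in that case $F=J$, where
\begin{equation}\label{eq:normal}
z=\Phi(x,\eta,z),\qquad J=\sum_{a\in A}G_a(x,\eta,z)\,V_a(x).
\end{equation}
Here $A\subset\Q^B$ is a finite spanning set of $L$ depending only on the directions of $F$, the functions $G_a$ and $\Phi_j$ lie in $\PP$, and $\Phi=\one$ whenever $x\in\EE$.

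If $W=\R^S$ there is no $\eta$, and $\Phi$ stays in a compact subset of the positive orthant when $x$ does. All of this remains true with positive Nash functions in place of $\PP$.
\end{lem}

\begin{proof}
We treat the internal species $\sigma$ in a fixed order. If $a_\sigma=0$ for every direction $a$, then $F_\sigma$ vanishes identically and we put $\sigma$ in the group $\eta$. Otherwise we put it in the group $z$. By \eqref{eq:rescale} we may assume that the directions with $a_\sigma\ne0$ have the form $e_\sigma-b_k$, where $b_k$ does not involve $\sigma$. Their terms add up to $G\sum_k\lambda_k(c_\sigma-c^{b_k})(e_\sigma-b_k)$ with $G,\lambda_k\in\PP$ and $\sum_k\lambda_k=1$. Writing $\phi=\sum_k\lambda_kc^{b_k}$ and $\bar b=\sum_k\lambda_kb_k$, we have the star--mesh identity
\begin{equation}\label{eq:star}
\sum_k\lambda_k(c_\sigma-c^{b_k})(e_\sigma-b_k)=(c_\sigma-\phi)(e_\sigma-\bar b)+\sum_{k<l}\lambda_k\lambda_l\,c^{b_l}V_{b_k-b_l}.
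\end{equation}
So $F_\sigma=0$ if and only if $c_\sigma=\phi$. Where this holds, $F$ agrees with a conductance field whose directions span $W\cap\{a_\sigma=0\}$. We continue with this new field. Its conductances may still depend on $c_\sigma$, which does no harm.

At the end the directions span $L$, and we have equations $z_j=\phi_j$, where $\phi_j$ is a weighted average of monomials in $x,\eta,z_{j+1},z_{j+2},\dots$. Define $\Phi_j$ by downward induction, substituting $\Phi_k$ for $z_k$ in these monomials and leaving the weights alone. The systems $z=\phi$ and $z=\Phi$ are equivalent.

Suppose $x\in\EE$ and put $c_*=(x,\eta,\Phi)$. Then $c_*^a=1$ for all the final directions $a$. If this holds for the directions present just after $z_j$ is eliminated, then the monomials averaged in $\Phi_j$ are all equal. Hence $\Phi_j$ equals each of them, and $c_*^a=1$ for the directions present just before. By induction, each $\Phi_j$ agrees over $\EE$ with a monomial in $(x,\eta)$, and we divide $z_j$ by that monomial.

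If $W=\R^S$ the first case never occurs, and the bound on $\Phi$ follows by downward induction on $j$. We used only sums, products, quotients and substitution into monomials, so the argument applies to positive Nash functions.
\end{proof}

\subsection{The uniform Second Law}

The entropy production of a steady state is $\langle J,\log x\rangle$. It is positive exactly when $J$ lies in a certain open half-space, which contains the vectors $a$ with $x^a>1$. A finite network can use only finitely many such vectors, and this gives a stronger law.

\begin{defn}
A relation $R\subseteq\R_+^B\times L$ obeys the \define{uniform Second Law} if there is a finite set $A\subset L\cap\Q^B$ such that for every $(x,J)\in R$:
\begin{itemize}
\item if $x\in\EE$ then $J=0$;
\item if $x\notin\EE$ then $J$ lies in the interior, relative to $L$, of the convex cone generated by $\{a\in A: x^a>1\}$.
\end{itemize}
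\end{defn}

The second condition is preserved when $A$ is enlarged. It is convex in $J$, open in $(x,J)$, and unchanged when $\log x$ or $J$ is multiplied by a positive number. Any single pair with $\langle J,\log x\rangle>0$ satisfies it for some $A$. So on a compact set of pairs with $x\notin\EE$, the uniform Second Law is just the usual one.

We call a matrix $\Lambda$ \define{positive definite} if $\langle w,\Lambda w\rangle>0$ for $w\neq0$, without assuming symmetry. If $L=\R^B$ and a smooth $f$ has $f(\one)=0$ and $Df(\one)$ positive definite, then its graph obeys the uniform Second Law near $\one$. This follows from the same remarks, applied to the compact set of pairs $(w,Df(\one)w)$ with $|w|=1$ in the role of $(\log x,J)$.

\begin{prop}\label{prop:usl}
The behavior of a complex balanced network obeys the uniform Second Law.
\end{prop}

\begin{proof}
Fix $c$. We first show that $F(c)=\sum_a g_aV_a(c)$ with positive numbers $g_a$, where $a$ runs over a set of differences of complexes that spans $W$. The rate constants form a circulation on the graph of complexes, which is a positive combination of directed cycles \cite{HJ}. So we may consider one cycle, with $F=\sum_ic^{y_i}(y_i-y_{i+1})$. As in \cite{Craciun} we order the monomials. If $m_1>\dots>m_l$ are the distinct values, or `levels', of the $c^{y_i}$, then
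\[ F(c)=\sum_{j<l}(m_j-m_{j+1})\sum_{i:\ c^{y_i}\ge m_j}(y_i-y_{i+1}). \]
Each inner sum telescopes to a nonempty sum of differences $y-y'$ with $c^y\ge m_j>c^{y'}$, and each of these can be broken into steps between consecutive levels. Thus $F(c)$ is a positive combination of downward steps $a$, with every gap between levels used. Each such $a$ is a positive multiple of $V_a(c)$. Differences $a$ within one level have $V_a(c)=0$ and may be included with any coefficient. Together these span all the $y_i-y_j$, as required.

Now let $c$ be a steady state, and apply Lemma \ref{lem:elim} to the field with constant conductances $g_a$. We get $J=\sum_{a\in A'}g'_aV_a(x)$ with $g'_a>0$, where $A'$ spans $L$ and is one of finitely many sets. If $x\in\EE$ then $J=0$. Otherwise change signs so that $x^a\ge1$ for all $a\in A'$. Then $J$ is a positive combination of those $a$ with $x^a>1$, and there is at least one of these, say $a_0$. For each $a\in A'$ with $x^a=1$, trade a small multiple of $2a_0$ for the same multiple of $(a_0+a)+(a_0-a)$. Now $J$ is a strictly positive combination of vectors that span $L$, satisfy $x^a>1$, and come from a fixed finite set.
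\end{proof}

The usual Second Law really is weaker. Consider
\[ f(x_1,x_2)=\big(x_1-1,\ \ 2(1+x_1)^3(x_2-1)+(x_1-1)^2\big). \]
Its derivative at $\one$ is symmetric and positive definite. We have $f_1\log x_1\ge(x_1-1)^2/(1+x_1)$. The term $f_2\log x_2$ is negative only when $0<1-x_2<\frac12(x_1-1)^2/(1+x_1)^3$, and its size is then at most $(x_1-1)^4/(1+x_1)^3$. Hence $\langle f,\log x\rangle>0$ for $x\ne\one$. But along the ray $x_2=1$, $x_1>1$ the slope $f_2/f_1$ is unbounded, so no finite set $A$ works. Thus $f$ is not the characteristic of any complex balanced network.

\subsection{Linear response}

The following is Onsager's relation \cite{Onsager} in our setting.

\begin{prop}\label{prop:onsager}
The behavior of a complex balanced network with $L=\R^B$ contains the graph of a smooth function defined near $\one$, whose derivative $\Lambda$ at $\one$ is positive definite. If the network is detailed balanced, $\Lambda$ is symmetric.
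\end{prop}

\begin{proof}
Let $H=DF(\one)=\sum_\tau r(\tau)(s(\tau)-t(\tau))s(\tau)^\top$. Under detailed balance $H$ is symmetric. Complex balance gives
\[ \langle p,Hp\rangle=\tfrac12\sum_\tau r(\tau)\langle p,s(\tau)-t(\tau)\rangle^2, \]
which vanishes only if $p\perp W$. The internal components of $F$ lie in the projection $W'$ of $W$ to the internal species, and the internal block of $H$ is positive definite on $W'$. By the implicit function theorem there is a smooth family of steady states through $\one$, parametrized by $x$, whose internal concentrations have their logarithms in $W'$. Its derivative sends $w\in\R^B$ to a vector $\hat w=(w,u)$ with $H\hat w=\Lambda w\in\R^B$. So $\langle w',\Lambda w\rangle=\langle\hat w',H\hat w\rangle$. If $\hat w\perp W$ then $w\perp L$, so $w=0$. Both claims follow.
\end{proof}

\section{From conductance fields to bimolecular networks}\label{sec:normal}

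We now show that every system of the form \eqref{eq:normal} comes from a detailed balanced network. First we realize conductance fields.

\begin{lem}\label{lem:realize}
Let $F$ be a conductance field on $\R_+^S$. There is a bimolecular detailed balanced network on a set $S'\supseteq S$ such that each $c\in\R_+^S$ has exactly one positive extension at which the new species are stationary, and there $-v=F(c)$. Its stoichiometric subspace meets $\R^S$ in $W$ and projects onto $\R^{S'\setminus S}$.
\end{lem}

\begin{proof}
Networks with disjoint sets of new species can be superposed. So by \eqref{eq:rescale} it suffices to realize one term $GV_a$ with $a\in\Z^S$ nonzero.

We begin with monomials. Consider the following reactions with unit rate constants, where $M,M_2,\dots$ are new species:
\[ 0\rl M;\qquad \sigma+\sigma'\rl M;\qquad \sigma+M\rl0; \]
\[ M+M\rl M_2,\quad M+M_2\rl M_3,\quad\dots,\quad M+M_{N-1}\rl\sigma . \]
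In equilibrium they give $M=1$, $c_\sigma c_{\sigma'}$, $1/c_\sigma$ and $c_\sigma^{1/N}$. Composing them, we get for any $b\in\Q^S$ a new species whose equilibrium concentration is $c^b$. We have used as many reversible reactions as new species, and their stoichiometric matrix on the new species is invertible. So if no other reaction makes a net contribution to these species, stationarity forces all these reactions into equilibrium.

Next write $a=\epsilon_1+\dots+\epsilon_l$, where each $\epsilon_k$ is $\pm e_\sigma$ or $0$. Let $E_0=E_l$ be a monomial species and let $E_1,\dots,E_{l-1}$ be new. Form a cycle whose $k$th step is
\[ E_{k-1}+\sigma\rl E_k,\qquad E_{k-1}\rl E_k+\sigma,\qquad\text{or}\qquad E_{k-1}+M^{(k)}\rl E_k+M^{(k)} \]
according as $\epsilon_k$ is $e_\sigma$, $-e_\sigma$ or $0$. Here $M^{(k)}$ is a monomial species, and each step has equal forward and backward rate constants. The net rate of step $k$ is $\gamma_k(c^{\epsilon_k}E_{k-1}-E_k)$, where $\gamma_k$ is a positive constant times a monomial, and is arbitrary if $\epsilon_k=0$. When $E_1,\dots,E_{l-1}$ are stationary all these rates have a common value $j$, so the cycle makes no net contribution to any monomial species. With $a_k=\epsilon_1+\dots+\epsilon_k$ we have
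\[ \frac{E_{k-1}}{c^{a_{k-1}}}-\frac{E_k}{c^{a_k}}=\frac{j}{\gamma_kc^{a_k}} . \]
These equations have a unique solution, and it is positive because $E_k/c^{a_k}$ is monotone in $k$. Summing them shows that the cycle contributes
\[ ja=\frac{E_0c^{-a}}{D}\,V_a,\qquad D=\sum_k\frac1{\gamma_kc^{a_k}} \]
to $-v$. The steps with $\epsilon_k\ne0$, taken with unit rate constants, contribute a posynomial $D_0$ to $D$, and the remaining steps can add any posynomial.

Write $G=P/(1+Q)$, where $P$ is a posynomial and $Q$ is a posynomial or zero. Arrange that $D=D_0+D_0Q$. Choosing $E_0$ and scaling all the rate constants of the cycle, we realize $\kappa c^bV_a/D$ for any $\kappa>0$ and $b$. Superposing one such cycle for each term of $PD_0$ gives $GV_a$.

Finally, a linear combination of our reactions leaves the new species unchanged exactly when it is a combination of complete cycles. There is one more reaction than new species for each cycle. This gives the last claim.
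\end{proof}

We need two algebraic facts about $\PP$. In both, the functions may depend on further variables besides $x$.

\begin{lem}\label{lem:average}
If $\phi\in\PP$ equals $1$ whenever $x\in\EE$, then $\phi=\sum_k\lambda_kx^{b_k}$ with $b_k\in L\cap\Q^B$, $\lambda_k\in\PP$ and $\sum_k\lambda_k=1$.
\end{lem}

\begin{proof}
Choose a rational complement $L'$ of $L$. Write $\phi=P/Q$ with $P=\sum_bp_bx^b$ and $Q=\sum_bq_bx^b$, where $b\in L$, and $p_b,q_b$ are posynomials whose $x$-exponents lie in $L'$. Monomials with distinct exponents in $L'$ are linearly independent on $\EE$. So the hypothesis implies that $\sum_b p_b$ and $\sum_b q_b$ are the same posynomial $N$. Then
\[ \phi=\sum_{b,b'}\frac{p_b\,q_{b'}x^{b'}}{NQ}\;x^{b-b'}, \]
and the weights sum to $1$.
\end{proof}

\begin{lem}\label{lem:absorb}
Let $F$ and $F_1$ be conductance fields with directions in $L$, those of $F$ spanning $L$. Then for some $\epsilon\in\PP$, the difference $F-\epsilon F_1$ is a conductance field whose directions span $L$.
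\end{lem}

\begin{proof}
Given $G_1,\dots,G_k\in\PP$, the function $\epsilon=(\sum_i2/G_i)^{-1}$ satisfies $G_i-\epsilon\in\PP$ for all $i$. Applying this to the ratios of corresponding conductances proves the lemma when every direction of $F_1$ is a direction of $F$. Now we have the identity
\[ (x^b+1)V_a+(x^a+1)V_b=V_{a+b}+x^bV_{a-b}. \]
If $a\neq b$ are directions of $F$, we can subtract a small multiple of the left side and add the same multiple of the right side. This rewrites $F$ with $a+b$ as an additional direction. By \eqref{eq:rescale} we can also add any nonzero rational multiple of a direction. These moves reach every rational vector in $L$.
\end{proof}

\begin{thm}\label{thm:normal}
Let $L\subseteq\R^B$ be a rational subspace. A relation is the behavior of a detailed balanced network with flow space $L$ if and only if it is the set of pairs $(x,J)$ for which \eqref{eq:normal} has a positive solution $(\eta,z)$, where $A\subset\Q^B$ is a finite spanning set of $L$, $G_a,\Phi_j\in\PP$, and $\Phi=\one$ whenever $x\in\EE$.

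The network can be chosen bimolecular, with the $\eta_k$ and $z_j$ among its species, and with its steady states in bijection with the solutions of $z=\Phi$. It then has no conservation laws if $L=\R^B$ and there is no $\eta$.
\end{thm}

\begin{proof}
One direction is Lemma \ref{lem:elim}. For the other, use Lemma \ref{lem:average} to write $\Phi_j=\sum_k\lambda_{jk}x^{b_{jk}}$. Consider the conductance field
\[ F_2=\sum_{j,k}\lambda_{jk}(z_j-x^{b_{jk}})(e_{z_j}-b_{jk}). \]
Its $z$-component is $z-\Phi$. By \eqref{eq:star}, where $z=\Phi$ it agrees with a conductance field $F_1$ whose directions lie in $L$. This is the unwanted flow needed to hold $z$ away from equilibrium, and we cancel it. By Lemma \ref{lem:absorb} we can choose $\epsilon\in\PP$ so that
\[ F=\epsilon F_2+\Big(\sum_{a\in A}G_aV_a-\epsilon F_1\Big) \]
is a conductance field. Its internal components vanish exactly when $z=\Phi$, and then $F=\sum_a G_aV_a$. Its directions span $L$ together with the vectors $e_{z_j}$. Now apply Lemma \ref{lem:realize}.
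\end{proof}

By Lemma \ref{lem:average} and Brouwer's theorem, $z=\Phi$ has a solution for every $x$ and $\eta$. This agrees with Boros's existence theorem for steady states \cite{Boros}.

\section{Computing with detailed balance}\label{sec:compute}

In this section $L=\R^B=\R^n$. Theorem \ref{thm:normal} supplies conductances that are free of subtraction, while we want arbitrary positive Nash functions. The difficulty is that the only free energy available for computing them comes from the boundary, and it vanishes at $x=\one$.

\begin{defn}
A \define{regulator} over $x\in\R_+^n$ is a system $z=\Phi(x,z)$ with $\Phi_j\in\PP$ and $\Phi(\one,z)=\one$ for all $z$. A function $h\maps\R_+^n\to\R_+$ is \define{computable} if $h(x)=G(x,z(x))$, where $G\in\PP$ and $z(x)$ is the only positive solution of some regulator, for every $x$. We write $\CC$ for the set of differences of computable functions.
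\end{defn}

Placing regulators side by side shows that computable functions are closed under sums, products and quotients. So $\CC$ is a ring, and it contains the polynomials in $\xi=\omega(x)$. Regulators can also be cascaded. If $z=\Phi(x,z)$ is a regulator over $x$ and $z'=\Phi'(x,z,z')$ is one over $(x,z)$, then the combined system is equivalent to the regulator
\begin{equation}\label{eq:cascade}
z=\Phi(x,z),\qquad z'=\Phi'(x,\Phi(x,z),z').
\end{equation}
In particular, if $H$ is a computable function of $(x,z)$ and $z(x)$ is the unique solution of a regulator, then $H(x,z(x))$ is computable.

\begin{lem}\label{lem:split}
Let $p$ be a real linear combination of monomials, and let $\alpha,\beta>0$ satisfy $\alpha-\beta=p(\one)$. Then $p=p_+-p_-$ with $p_\pm\in\PP$, $p_+(\one)=\alpha$ and $p_-(\one)=\beta$.
\end{lem}

\begin{proof}
The function $p-p(\one)$ is a linear combination of terms $x^b-1$. Each of these equals $x^{Nb}/\Sigma-1/\Sigma$, where $\Sigma=1+x^b+\dots+x^{(N-1)b}$, and both fractions equal $1/N$ at $\one$. Take $N$ large, collect the terms of each sign, and add suitable positive constants.
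\end{proof}

\begin{lem}\label{lem:positive}
If $h\in\CC$ is everywhere positive, then $h$ and $\sqrt h$ are computable. Hence $\CC$ contains the ring $\RR$ of {\rm(R4)}, in the coordinates $\xi$.
\end{lem}

\begin{proof}
Let $p$ be a real linear combination of monomials and let $\delta\in\PP$. Let $\zeta$ be the positive root of $\zeta-\delta/\zeta=p$, and $\zeta_*$ its value at $\one$. Split $p=p_+-p_-$ with $p_+(\one)=\zeta_*$ and $p_-(\one)=\delta(\one)/\zeta_*$. Our equation is equivalent to
\[ \zeta=\frac{\zeta p_++\delta}{\zeta+p_-}. \]
At $x=\one$ the right side equals $\zeta_*$ for every $\zeta$, so this is a regulator for $\zeta/\zeta_*$. Thus $p^2+2\delta=\zeta^2+\delta^2/\zeta^2$ is computable. Taking $p=0$, so is $\sqrt\delta$.

Now write $h=P/Q$ on the solution set $Z$ of a regulator with unique solutions, where $Q$ is a posynomial in $(x,z)$ and $P$ is a real linear combination of monomials. After passing to suitable roots of the variables and clearing denominators, $P$ and the equations of $Z$ are polynomial. By (R3), $\beta P=M_0^2+\alpha$ on $Z$, and therefore
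\[ P=\frac{M_0^2+\alpha+\beta P^2}{M_0^2+\alpha+\beta}\quad\text{on } Z . \]
The numerator and the denominator both have the form
\[ M_0^2+\sum_{k=1}^KM_kp_k^2=\sum_{k=1}^KM_k\Big(p_k^2+\frac{M_0^2}{KM_k}\Big), \]
with $K\ge1$. By the first paragraph they are computable functions of $(x,z)$. Cascading shows that $h$ is computable, and cascading once more gives $\sqrt h$.
\end{proof}

Next we allow feedback. We use the coordinates $\xi=\omega(x)$ and $y=\omega(w)$ on $\R_+^n\times\R_+^m$.

\begin{lem}\label{lem:feedback}
Let $\Psi=\sum_{i=1}^n\xi_i\Psi^i(\xi,y)$, where each $\Psi^i$ has $m$ components $\Psi^i_j\in\CC$ with $|\Psi^i_j|<\pi(\xi)$ for a polynomial $\pi$. Let $g_1,\dots,g_K$ be computable functions of $(\xi,y)$. Then there is a regulator over $x$, with unknowns $(w,z)$, whose solutions project bijectively to the solutions of $y=\Psi(\xi,y)$, and on whose solutions each $g_k$ agrees with an element of $\PP$.
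\end{lem}

\begin{proof}
By Lemma \ref{lem:positive} the functions $(\pi+\Psi^i_j)/(\pi-\Psi^i_j)$ are computable. Choose one regulator $z=\Phi'(x,w,z)$ over $(x,w)$ that computes all of them, by means of elements $U_{ij}\in\PP$, and also computes the $g_k$. Split $\xi_i\pi(\xi)=\alpha_i-\beta_i$ with $\alpha_i(\one)=\beta_i(\one)=1/n$, and put
\[ p_j^+=\sum_i\frac{U_{ij}\alpha_i+\beta_i}{U_{ij}+1},\qquad p_j^-=\sum_i\frac{U_{ij}\beta_i+\alpha_i}{U_{ij}+1},\qquad \Phi_j=\frac{w_jp_j^++1}{w_j+p_j^-}. \]
At $x=\one$ we have $p_j^\pm=1$, and so $\Phi_j=1$, for all $(w,z)$. Where $z=\Phi'$ we have $p_j^+-p_j^-=\Psi_j$. Also $w_j=\Phi_j$ is equivalent to $y_j=p_j^+-p_j^-$. The required regulator is $w=\Phi(x,w,z)$, $z=\Phi'(x,\Phi(x,w,z),z)$.
\end{proof}

\begin{thm}\label{thm:nash}
Every Nash function on $\R_+^n$ lies in $\CC$. Hence every positive Nash function is computable.
\end{thm}

\begin{proof}
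Work in the coordinates $\xi$, and let $\bar y,P,g$ be given by (R5). After a translation, $\bar y(0)=0$. Let $\Gamma$ be the graph of $\bar y$. We construct a map $\Psi$ as in Lemma \ref{lem:feedback}, with all $\Psi^i_j\in\RR$, whose set of fixed points is exactly $\Gamma$. This suffices, since $g$ is a difference of posynomials in $(x,w)$.

Put $u=y-\bar y(\xi)$, $\mu=\min(|u|^2,1)$ and $D=\partial P/\partial y$. All estimates $O(\cdot)$ are as $u\to0$, uniformly for bounded $\xi$.

\emph{Step 1: an equation for $\Gamma$.} By the implicit function theorem, $\Gamma$ is open as well as closed in $P^{-1}(0)$. By (R4) some $h\in\RR$ is positive on $\Gamma$ and negative on the rest of $P^{-1}(0)$. The function $\sqrt{|P|^2+h^2}-h\in\RR$ is nonnegative and vanishes exactly on $\Gamma$. Near $\Gamma$ it equals $|P|^2/(\sqrt{|P|^2+h^2}+h)$, which is comparable to $|u|^2$. By (R2) we can multiply it by a positive polynomial to get a function $\theta_0$ with $\theta_0\ge1$ where $|u|\ge1$. Put $\theta=\theta_0/(1+\theta_0)$. For bounded $\xi$, the ratio $\theta/\mu$ is bounded above and below by positive constants.

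\emph{Step 2: a Newton step.} The matrix $D^\top D+\theta\,\Id$ is positive definite everywhere, so
\[ \nu=y-(D^\top D+\theta\,\Id)^{-1}D^\top P \]
has components in $\RR$. Since $P=Du+O(|u|^2)$, we have $\nu=\bar y+O(|u|^2)$.

\emph{Step 3: the map near $\Gamma$.} As $P(0,0)=0$, we can write $P=K(y)y+\sum_i\xi_iP^i(\xi,y)$, where $K$ is a polynomial matrix with $K(0)=D(0,0)$ and the $P^i$ are polynomial maps. Define
\[ \gamma^i=\frac1{1+\pi_1\theta}\Big(K(\nu)^\top K(\nu)+(|\xi|^2+\theta)\Id\Big)^{-1}\Big(\xi_i\nu-K(\nu)^\top P^i(\xi,\nu)\Big). \]
The matrix being inverted is positive definite, because $|\xi|^2+\theta$ vanishes only at the origin, where $K(\nu)=D(0,0)$ is injective. Here $\pi_1$ is a positive polynomial, chosen by (R2) so that $|\gamma^i|\le1$ where $|u|\ge1$. On $\Gamma$ we have $\sum_i\xi_iP^i=-K(\bar y)\bar y$, and hence $\sum_i\xi_i\gamma^i=\bar y$. Moreover $\gamma^i(\xi,y)=\gamma^i(\xi,\bar y)+O(|u|^2)$, since $y$ enters only through $\nu$, $\theta$ and $\pi_1\theta$. By (R2) there is a polynomial $\pi(\xi)\ge1$ such that everywhere
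\begin{equation}\label{eq:bounds}
|\gamma^i|\le\pi,\qquad \Big|\sum_i\xi_i\gamma^i-\bar y\Big|\le\pi|\xi|\mu,\qquad \mu/\pi\le\theta\le\pi\mu .
\end{equation}

\emph{Step 4: a field pointing away from $\Gamma$.} Put
\[ \epsilon=\big(1+\pi|\xi|+2\sqrt m\,\pi^4|\xi|^2\big)^{-1},\qquad \epsilon'=\epsilon/(10m). \]
By (R4) and (R2) there are $h_j\in\RR$ with $h_j\ge1$ where $u_j\ge\epsilon'$ and $h_j\le-1$ where $u_j\le-\epsilon'$. Let $Y_j=h_j/\sqrt{1+h_j^2}$. Then $|Y|\le\sqrt m$, and $Y_ju_j\ge|u_j|/\sqrt2-2\epsilon'$ everywhere. Therefore
\[ \langle Y,u\rangle\ge|u|/\sqrt2-\epsilon/5\ge|u|/2\qquad\text{when }|u|\ge\epsilon . \]

\emph{Step 5: the fixed points.} Let $\Psi^i=\gamma^i-2\xi_i\pi^3\theta Y$. These maps are bounded by a polynomial in $\xi$, and
\[ \Psi=\sum_i\xi_i\gamma^i-2|\xi|^2\pi^3\theta Y . \]
On $\Gamma$ we have $\Psi=\bar y=y$. If $0<|u|<\epsilon$, then \eqref{eq:bounds} gives
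\[ |\Psi-\bar y|\le\big(\pi|\xi|+2\sqrt m\,\pi^4|\xi|^2\big)|u|^2<|u|, \]
so $\Psi\ne y$. If $|u|\ge\epsilon$, then \eqref{eq:bounds} and $|u|\ge\mu$ give
\[ \langle y-\Psi,u\rangle\ge\mu|u|\big(1-\pi|\xi|+\pi^2|\xi|^2\big)>0, \]
so again $\Psi\ne y$.
\end{proof}

\section{The synthesis theorem}\label{sec:synth}

We continue to assume $L=\R^B$. A behavior may have many branches, but it has at least one over every $x$, for a topological reason. The next definition expresses this without reference to chemistry.

\begin{defn}
A \define{fixed-point relation} is a relation of the form
\[ R=\{(x,h(x,y)):\ y=\Psi(x,y)\}, \]
where $\Psi\maps\R_+^B\times\R^m\to(-1,1)^m$ and $h\maps\R_+^B\times\R^m\to\R^B$ are Nash maps and $\Psi(\one,y)=0$ for all $y$.
\end{defn}

Taking $m=0$, the graph of any Nash map is a fixed-point relation. In general $\Psi(x,\cdot)$ is a contraction of the cube when $x$ is near $\one$, so $R$ is the graph of a smooth function there. We call the derivative of this function at $\one$ the \define{response matrix} of $R$.

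\begin{lem}\label{lem:decompose}
Let $R$ be a fixed-point relation that obeys the uniform Second Law and has a positive definite response matrix $\Lambda$. Then there are a finite spanning set $A\subset\Q^B$ and positive Nash functions $g_0,g_a$ on $\R_+^B\times\R^m$ such that
\[ h=g_0C+\sum_{a\in A}g_aV_a\qquad\text{wherever } y=\Psi(x,y). \]
Here $C$ is the field $-v$ of a complex balanced network on the species $B$, and $C=0$ if $\Lambda$ is symmetric.
\end{lem}

\begin{proof}
We first match the response matrix. Consider the cycle of complexes $y_k$ that runs in unit steps around the square $[0,N]^2$ in the $(i,j)$-plane, with unit rate constants. The derivative at $\one$ of its field is $\sum_k(y_k-y_{k+1})y_k^\top$. This has symmetric part $N(e_ie_i^\top+e_je_j^\top)$ and antisymmetric part $\pm N^2(e_ie_j^\top-e_je_i^\top)$, with the sign given by the orientation. So for large $N$ there is a nonnegative combination $C$ of such cycles for which $\Lambda-DC(\one)$ is symmetric and positive definite.

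The matrices $aa^\top=DV_a(\one)$ with $a\in\Q^B$ generate a convex cone that is dense in the positive semidefinite cone, and hence contains its interior. We can therefore write
\[ \Lambda=DC(\one)+\sum_{a\in A}g_a^*\,aa^\top,\qquad g_a^*>0, \]
where $A$ contains any prescribed finite set. We let it contain the set given by the uniform Second Law, and all the $e_i$ and $e_i-e_j$. Let $U(x)$ be the matrix with columns $C(x)$ and $V_a(x)$, and let $g^*=(1,(g^*_a))$.

Next we solve $Ug=h$ without regard to sign. The map $\tilde h(x,y)=h(x,\Psi(x,\Psi(x,y)))$ agrees with $h$ at fixed points. At $x=\one$ it vanishes and has $x$-derivative $\Lambda$, for every $y$. Put $\delta=x-\one$. By Hadamard's lemma, used twice, $\tilde h-Ug^*$ is a combination of the fields $\delta_i\delta_je_k$ with Nash coefficients. Now
\begin{equation}\label{eq:christoffel}
\begin{aligned}
B_{ij}&:=\delta_ie_j+\delta_je_i=V_{e_i}+V_{e_j}-x_jV_{e_i-e_j},\\
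2\delta_i\delta_je_k&=\delta_iB_{jk}+\delta_jB_{ik}-\delta_kB_{ij}.
\end{aligned}
\end{equation}
Hence $\tilde h=Ug^0$ for a Nash map $g^0$ with $g^0(\one,y)=g^*$.

Finally we make the solution positive. Let $N(x)=\det(UU^\top)\Id-U^\top\mathrm{adj}(UU^\top)U$. Then $UN=0$, and the image of $N$ is the whole kernel of $U$ wherever $U$ is surjective. Consider the vectors
\[ g=g^0+N\lambda+|y-\Psi|^2\lambda' . \]
At a fixed point they all satisfy $Ug=h$. We claim that at every $(x,y)$ some choice of $(\lambda,\lambda')$ makes all entries of $g$ positive. Away from fixed points we can use $\lambda'$. At $x=\one$ we can take $\lambda=\lambda'=0$. At a fixed point with $x\neq\one$, the uniform Second Law says that $h$ is interior to the cone generated by the columns of $U$. So $U$ is surjective and $h=Ug$ for some strictly positive $g$, and then $g-g^0$ is in the image of $N$.

Among all positive choices, take the one that minimizes $|\lambda|^2+|\lambda'|^2+\sum_k1/g_k$. This function has positive definite Hessian on a nonempty convex open set, and tends to infinity at the boundary and at infinity. So it has exactly one critical point, which is nondegenerate. This point depends smoothly and semialgebraically on $(x,y)$.
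\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:main}
A relation $R\subseteq\R_+^B\times\R^B$ is the behavior of a complex balanced network with no conservation laws if and only if
\begin{enumerate}
\item it is a fixed-point relation,
\item it obeys the uniform Second Law, and
\item its response matrix is positive definite.
\end{enumerate}
It is the behavior of a detailed balanced network with no conservation laws if and only if, in addition, its response matrix is symmetric. In that case the network can be chosen bimolecular.
\end{thm}

\begin{proof}
Suppose the three conditions hold, and take $C,g_0,g_a$ from Lemma \ref{lem:decompose}. Apply $\beta(u)=2u/\sqrt{1+u^2}$ in each coordinate to identify $\R^m$ with $(-2,2)^m$. By Hadamard's lemma, $\beta^{-1}\circ\Psi=\sum_i\xi_i\Psi^i(\xi,y)$ with $\Psi^i$ Nash. After the substitution $y=\beta(y')$, the fixed-point equation reads
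\[ y'=\sum_i\xi_i\Psi^i(\xi,\beta(y')). \]
Since $\beta$ is bounded, (R2) shows that the maps $\Psi^i(\xi,\beta(y'))$ are bounded by a polynomial in $\xi$. By Theorem \ref{thm:nash} their components lie in $\CC$, and $g_0,g_a$ are computable functions of $(\xi,y')$. So Lemma \ref{lem:feedback} gives a regulator $z=\Phi(x,z)$ whose solutions correspond bijectively to the fixed points, and on whose solutions $g_0,g_a$ agree with elements $G_0,G_a$ of $\PP$. Adjoin one more unknown, with the equation $z_0=G_0(x,\Phi(x,z))/G_0(\one,\one)$.

By Theorem \ref{thm:normal} there is a bimolecular detailed balanced network with no conservation laws whose steady states are the solutions of this regulator, and whose flow is $\sum_aG_aV_a$. If the response matrix is symmetric, we are done. Otherwise we add the transitions of $C$, with the species $z_0$ added to both sides of each and with their rate constants multiplied by $G_0(\one,\one)$. These transitions do not change any internal species, and they add $g_0C$ to the flow. The resulting network is complex balanced and has behavior $R$.

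Conversely, take a complex balanced network with $W=\R^S$. By Propositions \ref{prop:usl} and \ref{prop:onsager}, we need only show that its behavior is a fixed-point relation. Write $c=(x,z)$ and $F=(F_x,F_z)$. Taking all species as boundary species in those propositions, we see that the graph of $F$ obeys the uniform Second Law and that $H=DF(\one)$ is positive definite. Let $K=H_{zz}^{-1}H_{zx}$ and
\[ F'=\big(\kappa(x-\one)+K^\top(z-\one),\ \ H_{zz}^{-1}F_z\big). \]
For large $\kappa$ the matrix $DF'(\one)$ is symmetric and positive definite. So $F'$ obeys the uniform Second Law near $\one$, and so does every convex combination of $F$ and $F'$. Outside a neighborhood of $\one$, the combination $(1-\chi)F+\chi F'$ obeys it as long as $\chi\ge0$ is below a semialgebraic threshold that is locally bounded away from zero. By (R2) there is thus a positive polynomial $\pi$ in $\omega(c)$ such that
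\[ \tilde F=(1-\chi)F+\chi F',\qquad \chi=\big(1+|\omega(c)|^2\pi\big)^{-1}, \]
obeys the uniform Second Law everywhere. Its derivative at $\one$ is $DF'(\one)$. Moreover $\tilde F_z=((1-\chi)\Id+\chi H_{zz}^{-1})F_z$, and this matrix is positive definite, so $\tilde F_z$ and $F_z$ have the same zeros.

By Lemma \ref{lem:decompose} with $m=0$, we have $\tilde F=\sum_ag_aV_a$ with positive Nash functions $g_a$. By Lemma \ref{lem:elim}, the equation $F_z=0$ is therefore equivalent to $z=\Phi(x,z)$, where $\Phi$ is Nash, $\Phi(\one,z)=\one$, and $\omega(\Phi)$ is bounded when $\xi$ is. Choose a polynomial $\pi'(\xi)>|\omega(\Phi)|$. Then $y=\omega(z)/\pi'$, $\Psi=\omega(\Phi)/\pi'$ and $h=F_x$ present the behavior as a fixed-point relation.
\end{proof}

For smooth characteristics the first condition reduces to being semialgebraic, and conservation laws among the internal species make no difference.

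\begin{cor}\label{cor:smooth}
A smooth map $f\maps\R_+^B\to\R^B$ is the characteristic of a complex balanced network with flow space $\R^B$ if and only if it is semialgebraic, it obeys the uniform Second Law, and $Df(\one)$ is positive definite. It is the characteristic of a detailed balanced network with flow space $\R^B$ if and only if, in addition, $Df(\one)$ is symmetric. In both cases the network can be chosen to have exactly one steady state for each $x$.
\end{cor}

\begin{proof}
Behaviors are semialgebraic, so necessity follows from Propositions \ref{prop:usl} and \ref{prop:onsager}. For sufficiency take $m=0$ in the proof of Theorem \ref{thm:main}.
\end{proof}

For example, with one boundary species and $L=\R$, the smooth characteristics are exactly the Nash functions that have the sign of $x-1$ and satisfy $f'(1)>0$. The next corollary shows how little is constrained away from equilibrium.

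\begin{cor}\label{cor:free}
\begin{enumerate}
\item Let $p$ be a polynomial map with $p(\one)=0$ and $Dp(\one)$ symmetric and positive definite. For every $k$, some bimolecular detailed balanced network has a smooth characteristic that agrees with $p$ to order $k$ at $\one$.
\item Let $f$ be a smooth characteristic of a detailed balanced network with flow space $\R^B$. Let $K\subset\R_+^B\times\R^B$ be any compact semialgebraic set on which $\langle J,\log x\rangle>0$. Then the union of $K$ with the graph of $f$ is the behavior of a bimolecular detailed balanced network.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The construction of $g^0$ in Lemma \ref{lem:decompose} gives $p=\sum_ag_aV_a$, with $g_a$ Nash and $g_a(\one)>0$. Replace $g_a$ by $(g_a^2+|x-\one|^{2k+2})^{1/2}$. The new map agrees with $p$ to order $k$. It obeys the uniform Second Law by the last paragraph of the proof of Proposition \ref{prop:usl}, so Theorem \ref{thm:main} applies.

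(2) The union obeys the uniform Second Law by compactness, and it agrees with the graph of $f$ near $x=\one$. By (R1) and a rescaling, there are a polynomial $Q(\xi,y)\ge0$, where $y=(\lambda,w)$, and a linear map $\ell$ with the following properties. The zero set of $Q$ lies in $\{\xi\ne0,\ \lambda=\frac12,\ |y|<1\}$, and its image under $(x,y)\mapsto(x,\ell(w))$ is $K$. By (R2), after multiplying $Q$ by a positive polynomial we may assume that $Q\ge|\xi|^2|y|$ where $|y|\ge1$. Put
\[ \Psi=\frac{|\xi|^2}{|\xi|^2+Q}\,y,\qquad h=(1-2\lambda)f+\ell(w). \]
Then $|\Psi|<1$, and the fixed points are the points where $y=0$ or $Q=0$. So the union is a fixed-point relation.
\end{proof}

This bears on the variational principle suggested in \cite{Pollard}. For detailed balanced Markov processes there are a potential $\phi_b(x_b)$ at each boundary state and a function $D$ such that $J_b=\partial D/\partial\phi_b$ \cite{BFP}. For reaction networks, such a principle with $\phi_b'>0$ would force $\phi_1'\,\partial J_1/\partial x_2=\phi_2'\,\partial J_2/\partial x_1$. This already fails for the detailed balanced network $X_1+X_2\rl X_2\rl0$, where $J=(x_2(x_1-1),\,x_2-1)$, as one expects from \cite{GP}. Corollary \ref{cor:free} shows that no modified identity can take its place at equilibrium: beyond first order, the Taylor coefficients of a characteristic are arbitrary.

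\section{Conservation laws}\label{sec:cons}

Now let $L\subseteq\R^B$ be any rational subspace. Theorem \ref{thm:normal} describes the detailed balanced behaviors exactly in this generality. We compare that description with the conditions of Corollary \ref{cor:smooth}.

In a circuit we remove the redundancy due to charge conservation by grounding a terminal, and we can do the same here. Choose $B_0\subseteq B$ so that the projection $L\to\R^{B_0}$ is an isomorphism. The \define{grounded behavior} consists of the pairs $(x|_{B_0},J|_{B_0})$, where $(x,J)\in R$ and $x_b=1$ for all $b\notin B_0$.

\begin{prop}
The grounded behaviors of detailed balanced networks with flow space $L$ are exactly the behaviors of detailed balanced networks with boundary $B_0$ and flow space $\R^{B_0}$. In particular, the smooth ones are those listed in Corollary \ref{cor:smooth}.
\end{prop}

\begin{proof}
Each $a\in\Q^{B_0}$ has a unique lift $\hat a\in L$. On the grounded slice $x^{\hat a}=x^a$, and the slice meets $\EE$ only at $\one$. So restricting a system \eqref{eq:normal} for $L$ gives one for $\R^{B_0}$. Conversely, we lift a system for $\R^{B_0}$ by substituting $x^{\hat e_b}$ for $x_b$ and $V_{\hat a}$ for $V_a$. Now use Theorem \ref{thm:normal}.
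\end{proof}

Without grounding, the classical conditions are still sufficient up to an arbitrarily small error.

\begin{thm}\label{thm:approx}
Let $f\maps\R_+^B\to L$ be smooth, with $f=0$ on $\EE$ and $\langle f,\log x\rangle>0$ off $\EE$. Suppose that at each point of $\EE$ the matrix $\partial f/\partial\log x$ is symmetric, and positive definite on $L$. Then on every compact set, and for every $k$, the map $f$ is a $C^k$ limit of smooth characteristics of bimolecular detailed balanced networks with flow space $L$.
\end{thm}

\begin{proof}
We claim that locally $f=\sum_ag_aV_a$ for finitely many rational $a\in L$, with smooth $g_a>0$. At a point off $\EE$, the vector $f$ is a positive combination of a rational basis of $L$ whose elements satisfy $x^a>1$, and the same basis works nearby. Near a point of $\EE$, choose a rational basis $a_1,\dots,a_d$ of $L$ and write $f$ in this basis. Take $x^{a_1},\dots,x^{a_d}$ as coordinates, together with complementary monomials that we treat as parameters. Then repeat the construction of $g^0$ in Lemma \ref{lem:decompose} with smooth functions and $C=0$. The coefficients $g_a^*$ can be chosen to depend smoothly on the parameters, because the matrices $aa^\top$ span the symmetric matrices. By \eqref{eq:christoffel} the correction to them vanishes on $\EE$. This proves the claim.

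A partition of unity now gives $f=\sum_{a\in A}g_aV_a$ near our compact set, with smooth compactly supported $g_a\ge0$ and with $A$ spanning $L$. Approximate $g_a+\epsilon$ in $C^k$ by its Bernstein polynomials in the variables $x_b/(1+x_b)$. These lie in $\PP$, so Theorem \ref{thm:normal} applies.
\end{proof}

The error cannot be removed, even for semialgebraic $f$.

\begin{prop}\label{prop:counter}
The Nash map $f=\sqrt{1+x_1x_2}\;(x_1-x_2)\,(1,-1)$ obeys the uniform Second Law and the hypotheses of Theorem \ref{thm:approx}, with $L=\R(1,-1)$. It is not the characteristic of any detailed balanced network.
\end{prop}

\begin{proof}
The first statement is immediate. Suppose that $f$ were a characteristic. The flow space contains $(1,-1)$, and it is not $\R^2$ by Proposition \ref{prop:usl}, since $f(2,2)=0$. So it is $L$. Take a system \eqref{eq:normal} and set $\eta=\one$. By \eqref{eq:rescale} there is $G\in\PP$ such that $\sqrt{1+x_1x_2}=G(x,z)$ whenever $x_1\ne x_2$ and $z=\Phi(x,\one,z)$. Such solutions $z$ exist, and by Lemma \ref{lem:average} they tend to $\one$ as $x\to(u,u)$. Thus $\sqrt{1+u^2}=G(u,u,\one)$ is a rational function of $u^{1/N}$ for some $N$. But $1+w^{2N}$ has simple roots, so it is not a square in $\R(w)$.
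\end{proof}

The reason is that along $\EE$ there is no free energy with which to compute. When $\EE$ is a single point this costs nothing, but in general it restricts how the response can vary along $\EE$.

\section{Conclusions}

The black-boxing theorem places the behaviors of open reaction networks among the semialgebraic relations, and we have seen that this is the best possible for general networks. For balanced networks without conservation laws, we have found the image of black-boxing exactly. It is cut out by a fixed-point condition, the uniform Second Law, and a condition on one matrix. For smooth characteristics the fixed-point condition says only that the function is semialgebraic.

Several questions remain. Our description of multivalued behaviors asks for the existence of a fixed-point presentation, and we have not given a test for this in terms of the relation alone. With conservation laws, Theorem \ref{thm:normal} is exact, but it is a normal form and not a list of intrinsic conditions. Proposition \ref{prop:counter} shows that any such list must contain conditions of an algebraic kind, in addition to the thermodynamic ones. We have not proved a corresponding normal form for complex balanced networks with conservation laws. Finally, we have considered only steady states. We make no claim about their stability, and we have not required that the internal species can be assigned positive masses. It would be natural to ask next how either requirement changes the class of behaviors.

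\end{document}
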